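\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\property}{\mathcal{P}}
\newcommand{\Tester}{\mathcal{T}}
\newcommand{\dyes}{\mathcal{Y}}
\newcommand{\dno}{\mathcal{N}}

\title{An Elementary Proof of the Adaptivity Hierarchy Theorem\\ for Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property tester is \emph{$k$-round-adaptive} if its queries come in $k+1$ batches, each chosen after the earlier ones have been answered. Canonne and Gur (CCC 2017) showed that passing from $k-1$ to $k$ rounds of adaptivity can lower the query complexity from $\Omega(n)$ to $\tilde O(k)$, for a property of strings of length $n^{1+\alpha}$ over an alphabet of size $n$. Their proof rests on a lower bound from communication complexity, and on codes of nearly linear length that are both locally testable and relaxed locally decodable.

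We give a short proof that needs neither. It uses only counting, union bounds, and the fact that a sum with an independent uniform summand is uniform. The resulting theorem is also somewhat stronger: it covers every $k\le n$, the tester makes $O(k+1/\eps)$ queries, and the lower bound holds for every constant proximity parameter $\eps<1$.
\end{abstract}

\section{Introduction}
A property tester~\cite{RS96,GGR98} reads a few symbols of a long string, and must tell strings that have a given property from strings that are far from having it. Some testers fix all their queries in advance, while others choose each query in light of the earlier answers. Canonne and Gur~\cite{CG17} studied the range in between, calling a tester \emph{$k$-round-adaptive} if it submits its queries in $k+1$ batches. Their adaptivity hierarchy theorem says that, at every level, removing a single batch can raise the cost of testing from $\tilde O(k)$ queries to nearly the length of the input.

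The source of the hierarchy is pointer chasing: a chain of pointers cannot cheaply be followed faster than one step per round. The difficulty lies in turning this into a \emph{testing} problem, since changing one pointer can change where the chain ends. Canonne and Gur therefore encode the pointers with an error-correcting code. Their tester must then check the encoding and decode from it, which calls for the PCP-based codes of Goldreich, Gur, and Komargodski~\cite{GGK15}. Their lower bound must in turn handle queries to linear combinations of pointers, for which they invoke the communication lower bound of Nisan and Wigderson~\cite{NW93}. This paper concerns the following question:

\begin{quote}\itshape
Can the adaptivity hierarchy theorem be proved from first principles?
\end{quote}

\subsection{Our Results}
We show that it can, with no loss in any parameter.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
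Fix $\alpha\in(0,1)$. For every $n$ and $1\le k\le n$, some property of strings of length $n^{1+\alpha}$ over an alphabet of size $n$
\begin{enumerate}
  \item has a $k$-round-adaptive tester making $O(k)$ queries, yet
  \item requires $\Omega(n)$ queries of every $(k-1)$-round-adaptive tester.
\end{enumerate}
\end{theorem}

The idea is to leave the pointers unprotected. A string with our property consists of a short, \emph{arbitrary} header, followed by a long body, each symbol of which is computed from a few symbols of the header. Testing amounts to spot-checking the body, and there is no encoding to verify or decode. Since there are few headers, a string with a random body is far from the property. It only remains to show that a correct body looks random to an algorithm that is one round short, which we do directly. The one outside result we use is Bertrand's postulate.

Like the property in~\cite{CG17}, ours is built for the purpose. We do not address the question, raised there, of obtaining equally strong separations for natural properties.

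\subsection{Previous Work}
The model, the theorem, and the use of pointer chasing to prove it are due to Canonne and Gur~\cite{CG17}; pointer chasing itself goes back to Papadimitriou and Sipser~\cite{PS82}. We know of no other proof of the theorem. The same paper has an elementary hierarchy for cycle freeness in bounded-degree graphs, but only for constant $k$, and with a lower bound that is the square root of the input length. Ben-Eliezer and Canonne~\cite{BC18} gave a hierarchy for a single natural property, separating $r$ rounds from $2^{O(r)}$ rounds.

Mao, Yang, and Zhang~\cite{MYZ24} sharpened the communication lower bound for pointer chasing. In the query model, Carolan, Gilani, and Vempati~\cite[Lemma~76]{CGV24} proved a randomized lower bound by following the algorithm round by round, and Huseynzade~\cite{Hus25} found the exact deterministic trade-off. Our Claim~\ref{claim:late} is a round-by-round argument of the same familiar kind. These results concern computing the end of a chain, so they do not by themselves give a testing problem.

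\paragraph{Ideas from other settings.}
Several of our tools come from cryptography and hashing. The closest precedent for the body of our strings is Maurer's randomized cipher~\cite{Mau92}, whose keystream is a sum of secretly shifted rows of a random table that the adversary may probe. Bellare, Goldreich, and Krawczyk~\cite{BGK99} also sum several values of a random function, in order to get past the birthday bound. Sums of table lookups are known as tabulation hashing, and deducing their independence from private cells is an argument of Siegel~\cite{Sie04} (see also~\cite{Tho13}). Our affine maps form a standard universal hash family~\cite{CW79}. Comparing the probabilities of individual transcripts outside a bad event is the method of~\cite{Pat08}. What we add is a property that lets these tools replace both the codes and the communication bound.

\subsection*{Organization}
Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:def} recalls the model. The whole proof is in Section~\ref{sec:hierarchy}. Section~\ref{sec:misc} notes two variants.

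\section{Preliminaries}\label{sec:prelims}
We use the following notation.
\begin{itemize}
  \item We write $[t]=\{1,\dots,t\}$, $\Z_n$ for the integers modulo $n$, and $\F_p$ for the field of prime order $p$.
  \item A \emph{property} is a non-empty set $\property\subseteq\Sigma^L$. A string is \emph{$\eps$-close} to $\property$ if it differs from some member of $\property$ in at most $\eps L$ positions, and is \emph{$\eps$-far} from $\property$ otherwise.
\end{itemize}

\paragraph{Alphabet and rounding.}
Renaming symbols does not affect testing, so only the size of $\Sigma$ matters. We take $\Sigma=\Z_n$, which exists for every $n$; the results then also hold over the alphabet $\F_n$ of~\cite{CG17}. The length $n^{1+\alpha}$ is rounded to an integer.

\section{Testers with Bounded Adaptivity}\label{sec:def}
\begin{definition}[Round-adaptive testers~\cite{CG17}]
An algorithm with query access to $w\in\Sigma^L$ is \emph{$(k,q)$-round-adaptive} if it works in rounds $0,1,\dots,k$ and never makes more than $q$ queries in total. In round $r$ it queries a set $Q_r$ of positions, determined by its coins and the answers received in earlier rounds.

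It is an \emph{$\eps$-tester} for $\property$ if it accepts each $w\in\property$ with probability at least $2/3$, and rejects each $w$ that is $\eps$-far from $\property$ with probability at least $2/3$. It is \emph{one-sided} if it always accepts members of $\property$; a general tester is called \emph{two-sided}.
\end{definition}

\section{A Strong Adaptivity Hierarchy from First Principles}\label{sec:hierarchy}
This section is devoted to the following formal version of Theorem~\ref{thm:informal}.

\begin{theorem}[Adaptivity Hierarchy Theorem]\label{thm:main}
Fix $\alpha\in(0,1)$. For all integers $n\ge1$ and $0\le k\le n$ there is a property $\property_k\subseteq\Z_n^{L}$, where $L=n^{1+\alpha}$, such that:
\begin{enumerate}[(i)]
  \item for every $\eps\in(0,1]$, it has a one-sided $(k,O(k+1/\eps))$-round-adaptive $\eps$-tester, where the hidden constant depends only on $\alpha$; yet
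  \item for every $\eps\in(0,1)$, if $k\ge1$ and $n\ge n_0(\alpha,\eps)$, then each of its two-sided $(k-1,q)$-round-adaptive $\eps$-testers has $q>n$.
\end{enumerate}
\end{theorem}

\noindent The theorem of~\cite[Section~4]{CG17} asserts the bounds $\tilde O(k)$ and $\Omega(n)$ for constant $\eps$ and $k\le n^\beta$, for some $\beta\in(0,1)$, and its informal version has $\beta=0.99$. Theorem~\ref{thm:main} gives both. The cases omitted from~(ii) are degenerate: there are no $(-1)$-round-adaptive testers, and no string is $1$-far from a property.

From now on $n$ is large in terms of $\alpha$. (For the finitely many other $n$, take any property and read the whole input.) We first describe the construction.

\paragraph{Tables and pointers.}
Let $t=\lceil4/\alpha\rceil$, and let $p$ be a prime with $2n^{1+\alpha/2}\le p\le4n^{1+\alpha/2}$. A \emph{table} is a function $H$ from $[t]\times\F_p$ to an abelian group, viewed as $t$ rows of $p$ \emph{cells}. A \emph{pointer} is a vector $u\in\F_p^t$. It \emph{addresses} the cells $(1,u_1),\dots,(t,u_t)$, and we write
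\[
  H[u]=\sum_{j=1}^t H(j,u_j).
\]
A \emph{box} is a set of pointers $S_1\times\dots\times S_t$ with $|S_j|\le2n$ for all $j$. By the choice of $p$ and $t$,
\begin{equation}\label{eq:box}
  \text{a uniform pointer lies in a given box with probability at most }(2n/p)^t\le n^{-2}.
\end{equation}

\paragraph{The property.}
Let $h=(2t^2+t)p$, so that $h=o(L)$. Since $L\le p(p-1)$, we may fix a set $D\subseteq(\F_p\setminus\{0\})\times\F_p$ of $L-h$ \emph{points}. Since $p\le n^2$, we may fix a surjection $\Z_n^2\to\F_p$, and use it to read any pair of symbols as a field element. Every string in $\Z_n^L$ then describes, in this order,
\begin{itemize}
  \item an \emph{address table} $A\colon[t]\times\F_p\to\F_p^t$, in $2t^2p$ symbols;
  \item a \emph{mask table} $M\colon[t]\times\F_p\to\Z_n$, in $tp$ symbols;
  \item a \emph{body} $B\colon D\to\Z_n$, in $L-h$ symbols.
\end{itemize}
The first $h$ symbols form the \emph{header}. The address table defines a chain of pointers,
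\[
  s^{(0)}=(0,\dots,0),\qquad s^{(r+1)}=A[s^{(r)}].
\]
For a pointer $s$ and a point $(a,b)$, let $as+b$ denote the pointer $(as_1+b,\dots,as_t+b)$. The property $\property_k$ consists of the strings satisfying
\begin{equation}\label{eq:property}
  B(a,b)=M[as^{(k)}+b]\qquad\text{for all }(a,b)\in D.
\end{equation}
Every header extends to exactly one member of $\property_k$, so $|\property_k|=n^h$.

\subsection{High-Level Overview}
With $k+1$ batches, a tester can spend $k$ of them finding $s^{(k)}$ and the last one checking~\eqref{eq:property}. With $k$ batches it can still find $s^{(k)}$, but only after it has committed to all its queries. Each body symbol it reads is then likely to involve a cell of $M$ that affects nothing else it reads, and this cell acts as a one-time pad. Pointers address $t$ cells so that skipping a step of the chain, or spoiling a pad, takes $t$ simultaneous coincidences. By~\eqref{eq:box}, these are rare enough for a union bound.

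Formally, we compare two distributions on inputs. In both, all cells of $A$ and $M$ are independent and uniform, and each field element is written as a fixed pair of symbols representing it.
\begin{itemize}
  \item In $\dyes$, the body is given by~\eqref{eq:property}.
  \item In $\dno$, the body is uniform and independent of the header.
\end{itemize}
The theorem follows from three statements, proved below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~(i) is Claim~\ref{claim:ub}. For~(ii), suppose that $\property_k$ has a $(k-1,n)$-round-adaptive $\eps$-tester. Under $\dyes$, which is supported on $\property_k$, it rejects with probability at most $1/3$. Under $\dno$ it rejects with probability at least $2/3-o(1)$, by Claim~\ref{claim:far}. Applying Lemma~\ref{lemma:indist} to each fixing of its coins and averaging, we get $1/3\ge2/3-o(1)-2/n$. The $o(1)$ term does not depend on $k$, so this is false for $n\ge n_0(\alpha,\eps)$.
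\end{proof}

\subsection{The Upper Bound: Taking the Header at Its Word}
\begin{claim}\label{claim:ub}
The property $\property_k$ has a one-sided $(k,\,2t^2k+(t+1)\lceil2/\eps\rceil)$-round-adaptive $\eps$-tester.
\end{claim}
\begin{proof}
In round $r=0,\dots,k-1$, read the $t$ cells of $A$ addressed by $s^{(r)}$, using $2t^2$ queries, and compute $s^{(r+1)}$. In round $k$, check~\eqref{eq:property} at $\lceil2/\eps\rceil$ independent uniform points of $D$, using $t+1$ queries for each. Accept if and only if all checks pass.

Members of $\property_k$ are always accepted. Any input can be turned into a member by correcting $B$ at the points where~\eqref{eq:property} fails. An $\eps$-far input therefore has more than $\eps L\ge\eps|D|$ such points, and is accepted with probability at most $(1-\eps)^{2/\eps}\le e^{-2}<1/3$.
\end{proof}

\subsection{The Lower Bound: One Round Too Late}
We first check that $\dno$ produces inputs that must be rejected.

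\begin{claim}\label{claim:far}
For every constant $\eps\in(0,1)$, an input drawn from $\dno$ is $\eps$-far from $\property_k$ with probability $1-o(1)$.
\end{claim}
\begin{proof}
If the input differs from a given member of $\property_k$ in at most $\eps L$ positions, their bodies agree on at least $(1-\eps)L-h$ points. By a union bound over the possible sets of points, this has probability at most $2^Ln^{h-(1-\eps)L}$. There are $n^h$ members and $h=o(L)$, so the input is $\eps$-close to $\property_k$ with probability at most $\bigl(2n^{2h/L-(1-\eps)}\bigr)^L=o(1)$.
\end{proof}

It remains to show that $k$ batches cannot tell the two distributions apart.

\begin{lemma}\label{lemma:indist}
Let $1\le k\le n$, and let $\Tester$ be a deterministic $(k-1,n)$-round-adaptive algorithm. Then $\Pr_{\dyes}[\Tester\text{ rejects}]\ge\Pr_{\dno}[\Tester\text{ rejects}]-2/n$.
\end{lemma}
\begin{proof}
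We may assume that a query to any symbol of a cell of $A$ returns the whole cell. Thus $\Tester$ queries at most $n$ \emph{entries}, each being a cell of $A$, a cell of $M$, or a point of the body.

Let $Q$ be a set of at most $n$ entries and let $s$ be a pointer. A cell of $M$ is \emph{private} to a point $(a,b)\in Q$ if it is addressed by $as+b$, is not in $Q$, and is not addressed by $a's+b'$ for any other point $(a',b')\in Q$. Call $s$ \emph{good} for $Q$ if every point in $Q$ has a private cell, and \emph{bad} otherwise. Let $E$ be the event that $s^{(k)}$ is good for the set $Q_0\cup\dots\cup Q_{k-1}$ of entries that $\Tester$ queries. We show that $E$ is likely, and that on $E$ the two distributions look the same.

\begin{claim}\label{claim:good}
For a fixed set $Q$ of at most $n$ entries, a uniform pointer is bad with probability at most $1/n$.
\end{claim}
\begin{proof}
Fix a point $(a,b)\in Q$ and a row $j$. The cell $(j,as_j+b)$ fails to be private exactly when
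\begin{align*}
  as_j+b&=c &&\text{for some cell $(j,c)$ of $M$ in $Q$, or}\\
  as_j+b&=a's_j+b' &&\text{for some other point $(a',b')\in Q$.}
\end{align*}
These are at most $n$ equations in $s_j$. Each has at most one solution, because $a\ne0$ and $(a,b)\ne(a',b')$. Hence the pointers $s$ that leave $(a,b)$ without a private cell form a box. Now apply~\eqref{eq:box} and a union bound over the at most $n$ points in $Q$.
\end{proof}

The next claim is the only place where the number of rounds matters.

\begin{claim}\label{claim:late}
$\Pr_{\dno}[E]\ge1-2/n$.
\end{claim}
\begin{proof}
Reveal the input in stages $r=0,\dots,k-1$. In stage $r$, reveal the entries in $Q_r$ and the cells of $A$ addressed by $s^{(r)}$. Let $V_r$ be the record of everything revealed \emph{before} stage $r$. Specifying $V_r$ only prescribes the values of the entries it records, so given $V_r$ all other entries remain independent and uniform.

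The record $V_r$ determines $s^{(0)},\dots,s^{(r)}$ and $Q_0,\dots,Q_r$. It therefore determines the set $R_r$ of cells of $A$ revealed up to \emph{and including} stage $r$. This set has at most $n+k\le2n$ cells in each row.

Call $s^{(r)}$ \emph{fresh} if it addresses a cell of $A$ not revealed before stage $r$. This is determined by $V_r$, and $s^{(0)}$ is always fresh. Condition on any value of $V_r$ for which $s^{(r)}$ is fresh. Then $s^{(r+1)}=A[s^{(r)}]$ has an independent uniform summand, and so is uniform. There are two cases.
\begin{itemize}
  \item If $r<k-1$, then $s^{(r+1)}$ is fresh unless it lies in the box whose sides are the rows of $R_r$. This box is fixed by $V_r$, so by~\eqref{eq:box} the exception has probability at most $n^{-2}$.
  \item If $r=k-1$, then $V_r$ fixes \emph{all} the queries of $\Tester$. By Claim~\ref{claim:good}, $s^{(k)}$ is bad for them with probability at most $1/n$.
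\end{itemize}
If $E$ fails, then either $s^{(r)}$ is fresh and $s^{(r+1)}$ is not for some $r<k-1$, or $s^{(k-1)}$ is fresh and $s^{(k)}$ is bad. The total probability is at most $(k-1)n^{-2}+1/n\le2/n$.
\end{proof}

\begin{claim}\label{claim:same}
$\Pr_{\dyes}[E\text{ and }\Tester\text{ rejects}]=\Pr_{\dno}[E\text{ and }\Tester\text{ rejects}]$.
\end{claim}
\begin{proof}
Condition on $A$, which has the same distribution in both cases. This fixes $s^{(k)}$. A transcript of $\Tester$ lists a set $Q$ of entries with their values, and it occurs exactly when the input takes those values on $Q$. The event in the claim is the disjoint union of the rejecting transcripts for which $s^{(k)}$ is good for $Q$. So it suffices to show that, for each such fixed $Q$, the entries of $M$ and $B$ in $Q$ are independent and uniform under both distributions.

Under $\dno$ this holds by definition. Under $\dyes$, select one private cell for each point in $Q$; these cells are distinct. First sample the unselected cells of $M$, which include all its cells in $Q$. By~\eqref{eq:property}, the value of $B$ at each point of $Q$ is now a constant plus the content of that point's selected cell. These values are independent and uniform, whatever was sampled first.
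\end{proof}

By Claims~\ref{claim:same} and~\ref{claim:late},
\[
  \Pr_{\dyes}[\Tester\text{ rejects}]\ \ge\ \Pr_{\dno}[E\text{ and }\Tester\text{ rejects}]\ \ge\ \Pr_{\dno}[\Tester\text{ rejects}]-2/n.\qedhere
\]
\end{proof}

\section{Two Closing Remarks}\label{sec:misc}
\subsection{On Tail Adaptivity}
Canonne and Gur also consider \emph{tail-adaptive} testers, which make one query in every round after the first, and note that their theorem yields a hierarchy for these. The same holds here. For constant $\eps$ and $k\ge1$, the tester of Claim~\ref{claim:ub} makes $O(k)$ queries, so it can issue them one at a time in $O(k)$ rounds. The lower bound applies unchanged, since tail-adaptive testers are round-adaptive.

\subsection{On Binary Strings}
The construction also works over $\{0,1\}$. Let $M$ and $B$ take values in $\Z_2$, and write each field element with $\lceil\log_2p\rceil$ bits. The header still has length $h=o(L)$, the tester makes $O(k\log n+1/\eps)$ queries, and the proof of Lemma~\ref{lemma:indist} is unchanged. For constant $\eps<1/2$, the Chernoff bound shows that a uniform body differs from a given one in at most $\eps L$ positions with probability $2^{-\Omega(L)}$. A union bound over the $2^h$ members gives Claim~\ref{claim:far}, and hence $q>n$, for such $\eps$.

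\end{document}
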